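# Uniform deviations of empirical means under Dobrushin's condition and other weak dependence conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ observations indexed by a network, which satisfy Dobrushin's condition with coefficient $\alpha<1$. We prove that every class of functions obeys, up to an absolute constant, the distribution-free Rademacher bound for $(1-\alpha)n$ independent observations. In VC dimension $d$, this gives the optimal rate $\sqrt{d/((1-\alpha)n)}$. The method is to resample a sparse random block of the data.

We also bound the uniform deviation by a resampling penalty computed on the sample, up to a logarithm. When the total influence of each observation is bounded, we obtain exponential inequalities and fast rates.

*AMS subject classifications.* Primary 60E15, 68Q32; secondary 62G09, 60K35.

*Keywords.* Dobrushin's condition, empirical processes, Rademacher complexity, resampling methods, weak dependence.

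## 1. Introduction

The risk of an empirical minimizer is controlled by the largest deviation between empirical and expected losses over the model. For independent data, symmetrization bounds this deviation by a Rademacher average. This is the basis of Vapnik–Chervonenkis theory and of the penalties of Koltchinskii (2001) and Bartlett, Boucheron and Lugosi (2002). Arlot (2009) treats these penalties as members of a general family of resampling penalties.

For mixing time series, one returns to independent data by keeping blocks separated by gaps; see Yu (1994) and Mohri and Rostamizadeh (2008). Lerasle (2011) showed that the ideal penalty can then be estimated by resampling the blocks that are kept, the remaining dependence being removed by coupling. On a network there may be no gaps at all, since each observation may interact with every other one. The standard assumption in this setting is the condition of Dobrushin (1968). It gives concentration for a fixed function of the data [Külske (2003)], but this does not control a supremum over an infinite class.

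The closest work is that of Dagan, Daskalakis, Dikkala and Jayanti (2019). Under Dobrushin's condition, they prove that VC classes are learnable by sample compression, with a loss of logarithmic factors. They obtain uniform convergence, in terms of the Gaussian complexity of the sample, under a stronger assumption on logarithmic influences, which requires a positive joint density. This leaves open whether Dobrushin's condition alone gives uniform convergence at the rate of independent data. We know of no later answer.

Our first main result answers this question positively, for every class of functions and with the optimal dependence on Dobrushin's coefficient. It needs only a spectral condition, which also holds for some models outside Dobrushin's regime. The second is a symmetrization inequality involving the sample itself, with a factor $\log n$. The third is an exponential inequality for relative deviations.

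Our method resembles Lerasle's idea of estimating the ideal penalty by resampling a weakly dependent part of the data. Here that part is a sparse random set. We show that the error made by resampling is an average of ideal penalties of the same form, with a total weight smaller than one. It can therefore be absorbed.

Revealing coordinates at random is the localization scheme of Chen and Eldan (2022). Our assumptions are versions of the spectral independence of Anari, Liu and Oveis Gharan (2020). The use of biased signs and of a semigroup recalls Pisier (1986) and Ivanisvili, van Handel and Volberg (2020), who treat the uniform measure on the cube.

Section 2 sets out the framework and the assumptions. Section 3 contains the first two results and Section 4 the third. They are proved in Section 5. The assumptions are verified in the Appendix.

## 2. Preliminaries

### 2.1. The learning framework

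We observe $X=(X_1,\dots,X_n)$, with values in $\mathcal X^n$, where $\mathcal X$ is a standard Borel space. The marginals may differ. Let $\mathcal F$ be a countable class of bounded measurable functions on $\mathcal X$, and put
$$
N(f)=\sum_{i=1}^nf(X_i),\qquad Z(f)=N(f)-\mathbb EN(f),\qquad \operatorname{pen}_{\rm id}(\mathcal F)=\sup_{f\in\mathcal F}|Z(f)|.
$$
If $\mathcal F$ is a class of losses, the risk of $f$ is $\mathbb EN(f)/n$. The excess risk of a minimizer of $N$ is then at most $2\operatorname{pen}_{\rm id}(\mathcal F)/n$.

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs. The distribution-free Rademacher complexity is
$$
R_m(\mathcal F)=\sup_{x_1,\dots,x_m\in\mathcal X}\mathbb E\sup_{f\in\mathcal F}\Big|\sum_{j=1}^m\varepsilon_jf(x_j)\Big|,\qquad R_0(\mathcal F)=0 .
$$
It is nondecreasing and subadditive in $m$. Hence
$$
R_k(\mathcal F)\le(1+k/m)R_m(\mathcal F)\qquad(k\ge0,\ m\ge1).\tag{2.1}
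$$
For indicator functions with VC dimension $d\ge1$, we have $R_m(\mathcal F)\le L\sqrt{dm}$, where $L$ is an absolute constant [Devroye and Lugosi (2001)].

### 2.2. Resampling on a random block

Let $T_p$ contain each index independently with probability $p$, independently of $X$. The corresponding resampling penalty is
$$
\operatorname{pen}_p(\mathcal F)=\frac1p\,\mathbb E\Big[\sup_{f\in\mathcal F}\Big|\sum_{j=1}^n(\mathbf 1_{j\in T_p}-p)f(X_j)\Big|\ \Big|\ X\Big].
$$
It can be computed from the data.

### 2.3. Some measures of dependence

**2.3.1. Dobrushin's matrix.** Let $\gamma_i(x,\cdot)$ be a version, defined for all $x\in\mathcal X^n$ and not depending on $x_i$, of the conditional law of $X_i$ given the other coordinates. Let
$$
C_{ij}=\sup\{|\gamma_i(x,A)-\gamma_i(x',A)|:\ A\text{ measurable},\ x_l=x'_l\text{ for all }l\ne j\}.
$$
*Dobrushin's condition with coefficient $\alpha<1$* means that $\sum_jC_{ij}\le\alpha$ for all $i$. The *transposed condition* means that $\sum_iC_{ij}\le\alpha$ for all $j$. Each implies that the spectral radius $\rho(C)$ is at most $\alpha$.

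No joint density is required. For example, $X_1$ may be uniform on $[0,1]$, and $X_2$ may equal $X_1$ with probability $\alpha$ and be an independent copy otherwise.

**2.3.2. Influence measures.** For a signed measure $\nu$, we write $|\nu|$ for its variation and $\|\nu\|=|\nu|(\mathcal X)$. For $S\subset\{1,\dots,n\}$, let $\mathbb E_S$ be the conditional expectation given $X_S=(X_l)_{l\in S}$. Let $\mu_j^S$ be a regular conditional law of $X_j$ given $X_S$. For $i,j\notin S$, including $i=j$, put
$$
\Delta^S_{ij}=\mu_j^{S\cup\{i\}}-\mu_j^S .
$$
With $X_S$ fixed, this is a signed kernel $\Delta_{ij}^S(x,dy)$, where $x$ is the value of $X_i$.

The measure $\mu_i^S(dx)\Delta^S_{ij}(x,dy)$ is the conditional law of $(X_i,X_j)$ minus the product of its marginals. Taking variations, we get, almost surely,
$$
\mu_i^S(dx)\,|\Delta^S_{ij}|(x,dy)=\mu_j^S(dy)\,|\Delta^S_{ji}|(y,dx).\tag{2.2}
$$
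We define a symmetric operator $A^S$ on $\bigoplus_{j\notin S}L^2(\mu_j^S)$ by
$$
(A^Sw)_i(x)=\sum_{j\notin S}\int w_j(y)\,|\Delta^S_{ij}|(x,dy).
$$

### 2.4. Main assumptions

Let $\kappa\ge1$.

**(H1)** *For every $S$, the operator norm of $A^S$ is almost surely at most $\kappa$.*

**(H2)** *For every $S$ and every $i\notin S$, almost surely, $\sum_{j\notin S}\|\Delta^S_{ij}\|\le\kappa$.*

Assumption (H2) says that revealing one more observation changes the conditional marginals by at most $\kappa$ in total. For spin systems, it is a form of $\ell_\infty$-independence.

**Lemma 2.1.** *(H2) implies (H1), with the same $\kappa$. If $\rho(C)<1$, then (H1) holds with $\kappa=2/(1-\rho(C))$. The transposed Dobrushin condition implies (H2) with $\kappa=2/(1-\alpha)$.*

## 3. Results for Dobrushin fields

### 3.1. Distribution-free rates

Up to an absolute constant, $n$ dependent observations do as well as $n/\kappa$ independent ones.

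**Theorem 3.1.** *Assume (H1). Then, for every class $\mathcal F$,*
$$
\mathbb E\sup_{f\in\mathcal F}\Big|\sum_{i=1}^n\big(f(X_i)-\mathbb Ef(X_i)\big)\Big|\le32\,\kappa\,R_{\lceil n/\kappa\rceil}(\mathcal F).\tag{3.1}
$$
*In particular, (3.1) holds with $\kappa=2/(1-\alpha)$ under Dobrushin's condition.*

*Comments:*

- If $\kappa\le n$ and $m=\lceil n/\kappa\rceil$, then $\mathbb E\operatorname{pen}_{\rm id}(\mathcal F)/n\le64R_m(\mathcal F)/m$. Every distribution-free Rademacher bound thus extends to Dobrushin fields.

- For a class of VC dimension $d$, Dobrushin's condition gives, with an absolute constant $L'$,
$$
\frac1n\,\mathbb E\operatorname{pen}_{\rm id}(\mathcal F)\le L'\sqrt{\frac d{(1-\alpha)n}} .\tag{3.2}
$$
Every empirical minimizer therefore attains this rate. No compression scheme is needed and no logarithm is lost.

- Both bounds are optimal up to constants. The Appendix shows this for (3.1), for each class whose functions have a common zero. It also shows that (3.2) has the right order in $d$, $n$ and $1-\alpha$.

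### 3.2. Resampling penalties

The next bound involves the observed sample instead of the worst one.

**Theorem 3.2.** *Assume Dobrushin's condition, or the transposed one, with coefficient $\alpha<1$. Let $\mathcal F$ take values in $[0,1]$ and let $p=(1-\alpha)/2$. Then*
$$
\mathbb E\operatorname{pen}_{\rm id}(\mathcal F)\le\lceil\log_2n\rceil\,\mathbb E\operatorname{pen}_p(\mathcal F)+1
\le\frac{4\lceil\log_2n\rceil}{1-\alpha}\,\mathbb E\sup_{f\in\mathcal F}\Big|\sum_{j=1}^n\varepsilon_jf(X_j)\Big|+1 .
$$

*Comments:*

- This applies to classes that are small for the law of $X$ but large in the worst case.

- The Gaussian complexity bound of Dagan et al. (2019) has no logarithm, but it needs their stronger assumption. Theorem 3.2 needs Dobrushin's condition only.

## 4. Results for fields with bounded total influence

### 4.1. Relative deviations

Let $\mathcal F$ take values in $[0,1]$. We use an exponential form of the offset complexity of Liang, Rakhlin and Sridharan (2015). For $c>0$ and $m\ge0$, put
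$$
\psi_m(c)=\max_{0\le k\le m}\ \sup_{x_1,\dots,x_k}\mathbb E\exp\Big(c\sup_{f\in\mathcal F}\Big\{\Big|\sum_{j=1}^k\varepsilon_jf(x_j)\Big|-c\sum_{j=1}^kf(x_j)\Big\}\Big).
$$
Let $\ell(c)=\log\mathbb E\psi_M(c)$, where $M$ is binomial with parameters $n$ and $1/(2\kappa)$.

**Theorem 4.1.** *Assume (H2), and let $0<c\le1/36$ and $x>0$. With probability at least $1-e^{-x}$,*
$$
\forall f\in\mathcal F,\qquad|Z(f)|\le6c\,N(f)+\frac{8\kappa}c\big(\ell(c)+x\big).
$$

**Corollary 4.2.** *Assume (H2) and let $x>0$. Each of the following statements holds with probability at least $1-e^{-x}$.*

1. *If $\mathcal F$ takes values in $[0,1]$, then*
$$
\operatorname{pen}_{\rm id}(\mathcal F)\le16\kappa R_{\lceil n/\kappa\rceil}(\mathcal F)+36\sqrt{\kappa nx}.
$$

2. *If $\mathcal F$ is a class of indicators with VC dimension $1\le d\le n/\kappa$, then every $f\in\mathcal F$ with $N(f)=0$ has risk at most*
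$$
\frac{288\,\kappa}n\Big(d\log\frac{en}{\kappa d}+\log2+x\Big).
$$

3. *Let $\phi$ be a measurable map from $\mathcal X$ to symmetric $d\times d$ matrices, with $0\preceq\phi\preceq I$. Let $\Sigma=\sum_i\phi(X_i)$ and $0<c\le1/36$. Then*
$$
\pm(\Sigma-\mathbb E\Sigma)\preceq6c\,\Sigma+\frac{8\kappa}c\big(\log(2d)+x\big)I .
$$

*Comments:*

- Statement 2 is the classical fast rate for consistent classifiers, with $n/\kappa$ in place of $n$.

- Statement 3 is a matrix Chernoff bound that is linear in $\kappa$. The bound of Kaufman, Kyng and Soldà (2022), for $\ell_\infty$-independent measures on the cube, is quadratic in their influence parameter.

### 4.2. Discussion and perspectives

Theorem 3.1 settles the distribution-free problem under Dobrushin's condition. For the sample-dependent bound, we do not know whether the factor $\log n$ in Theorem 3.2 can be removed.

Theorem 4.1 uses (H2), which we derive from the transposed condition. It therefore covers the usual case where $C$ is bounded by a symmetric matrix with row sums smaller than one. We have not proved it under the row condition alone.

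Our assumptions involve conditioning on arbitrary sets of indices. They do not cover general $\beta$-mixing sequences, for which ordinary blocks remain the appropriate tool. Finally, the penalty $\operatorname{pen}_p$ requires an upper bound on $\alpha$. A data-driven choice of $p$ would be useful.

## 5. Proofs

### 5.1. Notation

By monotone convergence, we may assume that $\mathcal F$ is finite. On a standard Borel space, the variation of a measurable signed kernel is measurable, and we use this without further comment.

A *test function* is a random function $W=\sum_{f\in\mathcal F}a_f(X)f$, where the $a_f$ are bounded and measurable. We put
$$
\mathbb E_SW=\sum_f\mathbb E_S[a_f]\,f,\qquad\langle W,\nu\rangle=\sum_fa_f\,\nu(f).
$$

An *$S$-field* is a family $B=(B_j)_{j\notin S}$ of random signed measures such that $B_j$ is a measurable function of $(X_S,X_j)$ and $\mathbb E\|B_j\|^2<\infty$. We write $B_j[y]$ for the value of $B_j$ when $X_j=y$, and $B_\bullet=\sum_jB_j$. For $S'\supset S$, let
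$$
q_W(S',B)=\mathbb E\langle W-\mathbb E_{S'}W,B_\bullet\rangle .
$$
The indices $j\in S'$ do not contribute. So $q_W(S',B)$ depends only on the $S'$-field $(B_j)_{j\notin S'}$.

The basic example is the $\emptyset$-field $B^0_j=\delta_{X_j}$, for which
$$
q_W(\emptyset,B^0)=\mathbb E\sum_fa_f\,Z(f).\tag{5.1}
$$

Let $B$ be an $S$-field, let $T$ be disjoint from $S$, and put $S'=S\cup T$. We define an $S'$-field $B^T$ by
$$
B_i^T=\mathbb E_{S'\cup\{i\}}B_\bullet-\mathbb E_{S'}B_\bullet=\sum_{j\notin S'}\int B_j[y]\,\Delta^{S'}_{ij}(dy),\qquad i\notin S'.
$$
As measures,
$$
|B_i^T|\le\sum_{j\notin S'}\int|B_j[y]|\,|\Delta_{ij}^{S'}|(dy).\tag{5.2}
$$
In particular, $\|B_i^T\|\le(A^{S'}w)_i(X_i)$, where $w_j(y)=\|B_j[y]\|$. Under (H1), this gives
$$
\sum_{i\notin S'}\mathbb E\|B_i^T\|^2\le\kappa^2\sum_{j\notin S}\mathbb E\|B_j\|^2.\tag{5.3}
$$

When $S$ is given, $T_r$ is a random subset of the complement of $S$. It contains each index independently with probability $r$, and it is independent of $X$. The next identity is the key point. It requires no assumption on the dependence.

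**Fact 1.** *For every $S$-field $B$, every test function $W$ and every $p\in(0,1)$,*
$$
\mathbb E\,q_W(S\cup T_p,B)=\frac1p\,\mathbb E\Big\langle\mathbb E_{S\cup T_p}W,\ \sum_{j\notin S}(\mathbf 1_{j\in T_p}-p)B_j\Big\rangle,\tag{5.4}
$$
$$
q_W(S,B)=\mathbb E\,q_W(S\cup T_p,B)+\int_0^p\mathbb E\,q_W(S\cup T_r,B^{T_r})\,\frac{dr}{1-r}.\tag{5.5}
$$

*Proof.* If $j\in T$, then $B_j$ is a function of $X_{S\cup T}$, so $\mathbb E\langle\mathbb E_{S\cup T}W,B_j\rangle=\mathbb E\langle W,B_j\rangle$. Hence
$$
\mathbb E\big[(\mathbf 1_{j\in T_p}-p)\langle\mathbb E_{S\cup T_p}W,B_j\rangle\big]=p\,\mathbb E\langle W,B_j\rangle-p\,\mathbb E\langle\mathbb E_{S\cup T_p}W,B_j\rangle .
$$
Summing over $j$ gives (5.4).

Now let $h(T)=q_W(S\cup T,B)$. Differentiating the polynomial $r\mapsto\mathbb Eh(T_r)$ gives the Margulis–Russo formula
$$
\frac d{dr}\mathbb Eh(T_r)=\frac1{1-r}\,\mathbb E\sum_{i\notin S\cup T_r}\big(h(T_r\cup\{i\})-h(T_r)\big).
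$$
Fix $T$, put $S'=S\cup T$ and let $i\notin S'$. Conditional expectations are self-adjoint, and $\mathbb E_{S'}B_i^T=0$. Therefore
$$
h(T)-h(T\cup\{i\})=\mathbb E\langle\mathbb E_{S'\cup\{i\}}W-\mathbb E_{S'}W,B_\bullet\rangle=\mathbb E\langle W,B_i^T\rangle=\mathbb E\langle W-\mathbb E_{S'}W,B_i^T\rangle .
$$
The sum over $i\notin S'$ is $q_W(S',B^T)$. Integrating over $[0,p]$ gives (5.5). ∎

A signed measure $\nu$ with $\|\nu\|\le1$ can be represented by a random pair $(\theta,\xi)\in\{-1,0,1\}\times\mathcal X$:
$$
\nu(f)=\mathbb E[\theta f(\xi)],\qquad|\nu|(f)=\mathbb E[|\theta|f(\xi)].\tag{5.6}
$$

**Fact 2.** *Let $(\nu_j)_{j\in J}$ be finitely many signed measures, and let $k=\sum_{j\in J}\lceil\|\nu_j\|^2\rceil$. Then*
$$
\mathbb E\max_{f\in\mathcal F}\Big|\sum_{j\in J}\varepsilon_j\nu_j(f)\Big|\le\sqrt3\,R_k(\mathcal F).
$$

*Proof.* If all the norms are at most one, use independent representations (5.6). Jensen's inequality then bounds the left side by $R_{|J|}(\mathcal F)$.

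In general, discard the zero measures and let $k_j=\lceil\|\nu_j\|^2\rceil$. Let the $\zeta_j$ be independent sums of $k_j$ uniform signs. Since $\mathbb E\zeta_j^4\le3k_j^2$, Hölder's inequality gives $\mathbb E|\zeta_j|\ge\sqrt{k_j/3}$. So $\nu_j'=\nu_j/(\sqrt3\,\mathbb E|\zeta_j|)$ has norm at most one. As $\varepsilon_j|\zeta_j|$ has the law of $\zeta_j$, Jensen's inequality gives
$$
\mathbb E\max_f\Big|\sum_j\varepsilon_j\nu_j(f)\Big|\le\sqrt3\,\mathbb E\max_f\Big|\sum_j\zeta_j\nu_j'(f)\Big| .
$$
The last sum is a Rademacher sum of $k$ measures of norm at most one. ∎

### 5.2. Proof of Theorem 3.1

Let $m=\lceil n/\kappa\rceil$ and $p=1/(4\kappa)$. Then
$$
\int_0^p\frac{dr}{1-r}\le\frac1{3\kappa}.\tag{5.7}
$$
Choose measurably $\hat f\in\mathcal F$ and a sign $s$ such that $sZ(\hat f)=\operatorname{pen}_{\rm id}(\mathcal F)$. Put $W=s\hat f$.

Let $\Lambda$ be the supremum of $|q_W(S,B)|$ over all sets $S$ and all $S$-fields with $\sum_j\mathbb E\|B_j\|^2\le n$. It is finite, because $\mathcal F$ is a finite class of bounded functions. By (5.1), $\mathbb E\operatorname{pen}_{\rm id}(\mathcal F)\le\Lambda$.

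Fix such a pair $(S,B)$. We bound the two terms of (5.5).

*Control of the integral.* By (5.3), the field $B^T/\kappa$ is admissible in the definition of $\Lambda$, for every $T$. By (5.7), the integral is at most $\Lambda/3$ in absolute value.

*Control of the resampling term.* Every conditional expectation of $W$ lies in the convex hull of $\pm\mathcal F$. Given $X$, the variables $\mathbf 1_{j\in T_p}$ are independent, so we may symmetrize them. From (5.4) and Fact 2,
$$
|\mathbb E\,q_W(S\cup T_p,B)|\le\frac2p\,\mathbb E\max_f\Big|\sum_{j\in T_p}\varepsilon_jB_j(f)\Big|\le\frac{2\sqrt3}p\,\mathbb ER_K(\mathcal F),
$$
where $K=\sum_{j\in T_p}\lceil\|B_j\|^2\rceil$. We have $\mathbb EK\le2pn\le m/2$. By (2.1), the right side is at most $12\sqrt3\,\kappa R_m(\mathcal F)$.

*Conclusion of the proof.* Taking the supremum over $(S,B)$, we obtain
$$
\Lambda\le12\sqrt3\,\kappa R_m(\mathcal F)+\Lambda/3 .
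$$
Hence $\Lambda\le18\sqrt3\,\kappa R_m(\mathcal F)\le32\kappa R_m(\mathcal F)$. The last assertion of the theorem follows from Lemma 2.1. ∎

### 5.3. Proof of Theorem 3.2

For a bounded measurable $g$ on $\mathcal X^n$, let $o(g)$ be the row vector of its oscillations:
$$
o_l(g)=\sup\{|g(x)-g(x')|:\ x_i=x'_i\text{ for all }i\ne l\}.
$$
We use the following form of Dobrushin's comparison theorem [see Föllmer (1982)]. It is proved in the Appendix.

**Lemma 5.1.** *Assume $\rho(C)<1$ and let $D=\sum_{k\ge0}C^k$. For every $S$, there is a Markov kernel $K_S$ on $\mathcal X^n$ such that, for all bounded measurable $g$, we have $K_Sg(X)=\mathbb E_Sg(X)$ almost surely and*
$$
o_l(K_Sg)\le\mathbf 1_{l\in S}\,(o(g)D)_l\qquad(1\le l\le n).
$$

Let $Q$ be the average of $K_{T_p}$ over $T_p$. This Markov kernel preserves the law of $X$ and satisfies $o(Qg)\le p\,o(g)D$. Put $N_f(x)=\sum_jf(x_j)$. For every $k\ge0$,
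$$
N_f-\mathbb EN(f)=\sum_{l=0}^{k-1}Q^l(I-Q)N_f+\big(Q^kN_f-\mathbb EN(f)\big).\tag{5.8}
$$

Choose $\hat f$ and a sign $s$ such that $s(I-Q)N_{\hat f}(X)=\max_f|(I-Q)N_f(X)|$, and put $W=s\hat f$. By self-adjointness and (5.4) with $S=\emptyset$,
$$
\mathbb E\max_f|(I-Q)N_f(X)|=\mathbb E\,q_W(T_p,B^0)\le\mathbb E\operatorname{pen}_p(\mathcal F).
$$
Since $Q$ is Markov and preserves the law of $X$, the same bound holds for each term of the sum in (5.8).

The last term of (5.8) is centered, so it is bounded by the sum of its oscillations. Either all row sums or all column sums of $D$ are at most $1/(1-\alpha)$. Hence, for every $f$,
$$
|Q^kN_f-\mathbb EN(f)|\le p^k\,\mathbf 1^{\top}D^k\mathbf 1\le n2^{-k}.
$$
Taking $k=\lceil\log_2n\rceil$ gives the first inequality.

For the second, symmetrize the weights given $X$. Then use Jensen's inequality to add the indices outside $T_p$. This gives
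$$
\mathbb E\operatorname{pen}_p(\mathcal F)\le\frac2p\,\mathbb E\max_f\Big|\sum_{j=1}^n\varepsilon_jf(X_j)\Big|.\qquad∎
$$

### 5.4. Proof of Theorem 4.1

Put $p=1/(4\kappa)$, $b=6c\le1/6$, $\lambda=c/(8\kappa)$ and $\ell=\ell(c)$. Let
$$
G=\max_f\{|Z(f)|-bN(f)\}.
$$
By Markov's inequality, it suffices to prove that $\log\mathbb Ee^{\lambda G}\le\ell$.

Let $\hat f$ attain the maximum, and let $s$ be a sign with $sZ(\hat f)=|Z(\hat f)|$. Define
$$
\omega=\frac{e^{\lambda G}}{\mathbb Ee^{\lambda G}},\qquad H=\mathbb E[\omega\log\omega]=\lambda\,\mathbb E[\omega G]-\log\mathbb Ee^{\lambda G}.
$$
We use the two test functions $W_+=\omega\hat f$ and $W_s=\omega s\hat f$.

In this proof, an $S$-field is called admissible if $\|B_j\|\le1$ for all $j$. For such a field, put $|B|=(|B_j|)_j$ and
$$
v(B)=\mathbb E\Big\langle W_+,\sum_j|B_j|\Big\rangle\ge0 .
$$
Let $\Lambda$ be the supremum of $|q_W(S,B)|-b\,v(B)$ over $W\in\{W_+,W_s\}$, all $S$ and all admissible $S$-fields. Then $0\le\Lambda<\infty$. By (5.1), $\mathbb E[\omega G]\le\Lambda$. In view of the formula for $H$, it remains to show that
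$$
\Lambda\le(H+\ell)/\lambda.\tag{5.9}
$$

Fix $W$, $S$ and an admissible $B$. For every $S'\supset S$, the restriction of $|B|$ to the complement of $S'$ is admissible. Hence
$$
\mathbb E\Big\langle\mathbb E_{S'}W_+,\sum_{j\notin S}|B_j|\Big\rangle=v(B)-q_{W_+}(S',|B|)\le(1+b)v(B)+\Lambda.\tag{5.10}
$$

*Control of the integral in (5.5).* Let $S'=S\cup T$ and $\tilde B=B^T/\kappa$. By (5.2) and (H2), $\tilde B$ is admissible. By (5.2), the symmetry (2.2) and (H2), we have, as measures,
$$
\sum_{i\notin S'}\mathbb E_{S'}|\tilde B_i|\le\sum_{j\notin S'}\mathbb E_{S'}|B_j|.
$$
The function $\mathbb E_{S'}W_+$ is nonnegative. Using (5.10), we get
$$
v(\tilde B)=q_{W_+}(S',|\tilde B|)+\mathbb E\Big\langle\mathbb E_{S'}W_+,\sum_i|\tilde B_i|\Big\rangle\le b\,v(\tilde B)+(1+b)v(B)+2\Lambda .
$$
Since $b\le1/6$, this yields $v(\tilde B)\le\frac75v(B)+\frac{12}5\Lambda$. Consequently
$$
|q_W(S',\tilde B)|\le\Lambda+b\,v(\tilde B)\le\tfrac75\big(\Lambda+b\,v(B)\big).
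$$
By (5.7), the integral is at most $\frac7{15}(\Lambda+b\,v(B))$ in absolute value.

*Control of the resampling term.* Write $T=T_p$ and $\omega_T=\mathbb E_{S\cup T}\,\omega$. Put
$$
V=\sum_{j\notin S}(\mathbf 1_{j\in T}-p)B_j,\qquad U=\sum_{j\notin S}(\mathbf 1_{j\in T}+p)|B_j|,\qquad Y=\max_f\{|V(f)|-cU(f)\}.
$$
Then
$$
|\langle\mathbb E_{S\cup T}W,V\rangle|\le\sum_f\mathbb E_{S\cup T}[\omega\mathbf 1_{\hat f=f}]\,|V(f)|\le\omega_TY+c\,\langle\mathbb E_{S\cup T}W_+,U\rangle.\tag{5.11}
$$

We first show that $\mathbb Ee^{cY}\le e^\ell$. Condition on $X$, and let $T'$ be an independent copy of $T$. In $V$ and $U$, write $p=\mathbb E\mathbf 1_{j\in T'}$ and apply Jensen's inequality. Let $J$ be the symmetric difference of $T$ and $T'$. Given $J$, the variables $\mathbf 1_{j\in T}-\mathbf 1_{j\in T'}$, $j\in J$, are independent uniform signs. Dropping the nonpositive terms with $j\in T\cap T'$, we obtain
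$$
\mathbb Ee^{cY}\le\mathbb E\exp\Big(c\max_f\Big\{\Big|\sum_{j\in J}\varepsilon_jB_j(f)\Big|-c\sum_{j\in J}|B_j|(f)\Big\}\Big).
$$
By (5.6) and Jensen's inequality, this is at most $\mathbb E\psi_{|J|}(c)$. Now $\psi_m(c)$ is nondecreasing in $m$, and $|J|$ is stochastically smaller than a binomial variable with parameters $n$ and $2p$. So $\mathbb Ee^{cY}\le e^\ell$.

The variable $\omega_T$ has mean one, and $\mathbb E[\omega_T\log\omega_T]\le H$ by Jensen's inequality. The variational formula for entropy therefore gives
$$
\mathbb E[\omega_TY]\le(H+\ell)/c .
$$
In the last term of (5.11), the part of $U$ indexed by $T$ contributes exactly $p\,v(B)$, as in the proof of (5.4). With (5.10), we get
$$
\mathbb E\langle\mathbb E_{S\cup T}W_+,U\rangle\le p\big((2+b)v(B)+\Lambda\big).
$$
Inserting these two bounds in (5.4) gives
$$
|\mathbb E\,q_W(S\cup T_p,B)|\le\frac{4\kappa}c(H+\ell)+\frac{13}{36}\,b\,v(B)+\frac\Lambda{36}.
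$$

*Conclusion of the proof.* We have $\frac7{15}+\frac{13}{36}<1$ and $\frac7{15}+\frac1{36}<\frac12$.Adding the two controls and taking the supremum gives $\Lambda\le4\kappa(H+\ell)/c+\Lambda/2$. This is (5.9). ∎

### 5.5. Proof of Corollary 4.2

*Statement 1.* Let $m=\lceil n/\kappa\rceil$ and write $R_k=R_k(\mathcal F)$. The bounded differences inequality and (2.1) give
$$
\psi_k(c)\le\exp(cR_k+c^2k/2)\le\exp(cR_m+ky),\qquad y=cR_m/m+c^2/2\le1 .
$$
Since $e^y-1\le2y$, we get $\ell(c)\le2cR_m+c^2n/(2\kappa)$. Theorem 4.1 then bounds $\operatorname{pen}_{\rm id}(\mathcal F)$ by $16\kappa R_m+10cn+8\kappa x/c$.

Take $c=\sqrt{\kappa x/n}$ if this is at most $1/36$. Otherwise $\operatorname{pen}_{\rm id}(\mathcal F)\le n\le36\sqrt{\kappa nx}$.

*Statement 2.* For fixed $f$ and fixed points,
$$
\mathbb E\exp\Big(\pm c\sum_j\varepsilon_jf(x_j)-c^2\sum_jf(x_j)\Big)\le1 .
$$
Sauer's lemma gives $\psi_k(c)\le2\sum_{l\le d}\binom kl$. Hence
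$$
e^{\ell(c)}\le2\sum_{l\le d}\frac{(n/\kappa)^l}{l!}\le2\Big(\frac{en}{\kappa d}\Big)^d .
$$
Apply Theorem 4.1 with $c=1/36$.

*Statement 3.* Take $\mathcal F=\{u^\top\phi(\cdot)u\}$, where $u$ ranges over a countable dense set of unit vectors. For deterministic symmetric matrices $\Phi_0,\Phi_1,\dots$, Lieb's concavity theorem gives [see Tropp (2012)]
$$
\mathbb E\operatorname{tr}\exp\Big(\Phi_0+\sum_{j\ge1}\varepsilon_j\Phi_j\Big)\le\operatorname{tr}\exp\Big(\Phi_0+\frac12\sum_{j\ge1}\Phi_j^2\Big).
$$
Use it with $\Phi_j=\pm c\,\phi(x_j)$ and $\Phi_0=-c^2\sum_j\phi(x_j)$. Since $\phi^2\preceq\phi$, we get $\psi_k(c)\le2d$, and Theorem 4.1 applies. ∎

## Appendix

We prove the two lemmas on Dobrushin's matrix, and then give examples.

*Proof of Lemma 5.1.* Let $J$ be the complement of $S$ and put $t=|J|$. If $t=0$, take the identity kernel. Otherwise, let $\gamma_ig$ denote the integral of $g$ in its $i$th coordinate against $\gamma_i(x,\cdot)$. Then
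$$
o_i(\gamma_ig)=0,\qquad o_l(\gamma_ig)\le o_l(g)+o_i(g)C_{il}\quad(l\ne i).
$$
Put $\Pi=t^{-1}\sum_{i\in J}\gamma_i$, and let $a^{(k)}$ be the restriction of $o(\Pi^kg)$ to $J$. With $C_J$ the restriction of $C$ to $J\times J$,
$$
a^{(k+1)}\le a^{(k)}\big((1-1/t)I+C_J/t\big).
$$
This matrix has spectral radius smaller than one. Summing its powers gives
$$
t^{-1}\sum_{k\ge0}a^{(k)}\le a^{(0)}(I-C_J)^{-1}.
$$
For $l\in S$, each application of $\Pi$ increases $o_l$ by at most $t^{-1}\sum_{i\in J}a^{(k)}_iC_{il}$. Therefore
$$
o_l(\Pi^kg)\le o_l(g)+\sum_{i\in J}o_i(g)D_{il}\le(o(g)D)_l .
$$

Finally, $|\Pi^{k+1}g-\Pi^kg|\le t^{-1}\sum_{i\in J}a_i^{(k)}$. So $\Pi^k$ converges in total variation, uniformly in the starting point, to a Markov kernel $K_S$. The function $K_Sg$ depends only on $x_S$, because $a^{(k)}\to0$. Since $\mathbb E_S\Pi^kg(X)=\mathbb E_Sg(X)$ for every $k$, it is a version of this conditional expectation. ∎

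*Proof of Lemma 2.1.* Under (H2), the Cauchy–Schwarz inequality gives $(A^Sw)_i^2\le\kappa\,(A^Sw^2)_i$. By (2.2),
$$
\sum_i\int(A^Sw^2)_i\,d\mu_i^S\le\kappa\sum_j\int w_j^2\,d\mu_j^S .
$$
This proves (H1).

Now assume $\rho(C)<1$, and let $i\ne j$ lie outside $S$. Apply Lemma 5.1 to $g(x)=\mathbf 1_A(x_j)$ and to the set $S\cup\{i\}$. The oscillation of $\mu_j^{S\cup\{i\}}(A)$ in $x_i$ is at most $D_{ji}$. As $\mu_j^S$ is an average of these measures over $x_i$,
$$
\|\Delta^S_{ij}\|\le2D_{ji}.
$$
This also holds for $i=j$, since $D_{ii}\ge1$. Under the transposed condition, $\sum_jD_{ji}\le1/(1-\alpha)$, which gives (H2).

In general, the measure (2.2) has first marginal at most $2D_{ji}\mu_i^S$ and second marginal at most $2D_{ij}\mu_j^S$. Let $w$ and $w'$ have components with $L^2$ norms $b_j$ and $b_i'$. The Cauchy–Schwarz inequality gives
$$
|\langle w',A^Sw\rangle|\le2\sum_{i,j}\sqrt{D_{ij}D_{ji}}\;b_i'b_j .
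$$
Let $r>\rho(D)=1/(1-\rho(C))$. The vector $u=\sum_{k\ge0}(D/r)^k\mathbf 1$ is positive and satisfies $Du\le ru$. Write each term of the last sum as
$$
\big(b_i'\sqrt{D_{ij}u_j/u_i}\big)\big(b_j\sqrt{D_{ji}u_i/u_j}\big).
$$
By the Cauchy–Schwarz inequality again, the sum is at most $r|b'|_2|b|_2$. Letting $r$ decrease to $\rho(D)$ gives (H1). ∎

*Hidden spin systems.* Let $\sigma\in\{0,1\}^n$. Assume that, under every feasible conditioning on other spins, and for every spin $i$ that is not then determined,
$$
\sum_{j\ne i}\big|\mathbb P(\sigma_j=1\mid\sigma_i=1)-\mathbb P(\sigma_j=1\mid\sigma_i=0)\big|\le\eta .
$$
Let $X_i=(\sigma_i,Y_i)$, where the $Y_i$ are independent given $\sigma$ and the law of $Y_i$ depends only on $\sigma_i$. For $j\ne i$, the norm of $\Delta^S_{ij}$ is the same for $X$ as for $\sigma$. So (H2) holds with $\kappa=2+2\eta$.

Chen, Liu and Vigoda (2020) prove such a bound, independent of $n$, for the hard-core model on graphs of bounded degree at every fugacity below the tree uniqueness threshold. This range is larger than Dobrushin's.

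*Optimality of (3.1).* Assume that every $f\in\mathcal F$ vanishes at a point $x_0$. Such a point can always be added without changing $R_m(\mathcal F)$. Let $n=\kappa m$, with $\kappa$ an integer, and fix $x_1,\dots,x_m$.

Draw $m$ independent variables, the $j$th being equal to $x_j$ or $x_0$ with probability $1/2$ each. Repeat each of them $\kappa$ times. Then (H2) holds, and $Z(f)=\frac\kappa2\sum_j\varepsilon_jf(x_j)$. The supremum of $\mathbb E\operatorname{pen}_{\rm id}(\mathcal F)$ over these laws is $\frac\kappa2R_{n/\kappa}(\mathcal F)$.

*Optimality of (3.2).* Take $d$ independent Curie–Weiss systems with $n/d$ spins each, at inverse temperature $\alpha<1$ and without external field. Let $X_i$ be the pair formed by the label $g$ of its system and its spin $\sigma$. Dobrushin's condition holds with coefficient $\alpha$.

The functions $(g,\sigma)\mapsto\mathbf 1_{\sigma=s_g}$, $s\in\{-1,1\}^d$, form a class of VC dimension $d$. For this class, $\operatorname{pen}_{\rm id}(\mathcal F)=\frac12\sum_g|M_g|$, where $M_g$ is the total spin of system $g$. By Ellis and Newman (1978), $M_g/\sqrt{n/d}$ converges in law to a centered Gaussian variable with variance $1/(1-\alpha)$. Fatou's lemma gives
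$$
\liminf_{n\to\infty}\frac{\mathbb E\operatorname{pen}_{\rm id}(\mathcal F)}{\sqrt n}\ge\sqrt{\frac d{2\pi(1-\alpha)}} .
$$
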